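\documentclass[twocolumn,prd,nofootinbib,aps,10pt]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}
\newcommand{\GeV}{\mathrm{GeV}}
\newcommand{\MeV}{\mathrm{MeV}}
\newcommand{\keV}{\mathrm{keV}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\kms}{\mathrm{km\,s^{-1}}}

\begin{document}

\title{A gamma-ray floor for ALP-mediated inelastic dark matter\\ from the LUX-ZEPLIN candidate event LZ230616}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $248\,\keV$ candidate event of LUX-ZEPLIN (LZ) has been attributed to transitions between two dark matter states, mediated by an axionlike particle coupled to gluons. We show that the event then sets a minimum gamma-ray emissivity for the halo. QCD gives the mediator a known photon coupling, so the decay $\chi_2\to\chi_1\gamma\gamma$ and the down-scattering on xenon depend on the same combination of parameters. The resulting inequality is independent of both couplings, the dark matter mass and the excited-state abundance, and it holds for every mediator mass above the splitting $\delta$. For a purely gluonic portal and one expected event, the diffuse background requires $\delta<1.5\,\MeV$ for a pseudoscalar transition and $\delta<0.45\,\MeV$ for a scalar one. For a scalar transition with $\delta=300\,\keV$, INTEGRAL/SPI allows at most about $0.07$ down-scattering events and requires an excited fraction below about $4\times10^{-4}$. A direct photon coupling can relax the ceiling on $\delta$ to several MeV, but it cannot remove it.
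\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In $2.84\,\mathrm{tonne\,yr}$ of data, the LUX-ZEPLIN (LZ) Collaboration found one nuclear-recoil candidate at $E_R=248\pm23_{\rm stat}\pm23_{\rm sys}\,\keV$, with a global significance of $2.6\sigma$~\cite{LZ}. Dark matter (DM) with two nearly degenerate states can produce such a recoil in two ways. The lighter state $\chi_1$ can scatter up~\cite{TSW}, or a surviving heavier state $\chi_2$ can scatter down~\cite{Finkbeiner,Batell,Graham,deLima,Dent}.

An axionlike particle (ALP) coupled to gluons is an attractive mediator, because its amplitude grows with the momentum transfer~\cite{Bae,Beenakker}. An elastic axion-portal model was proposed in Ref.~\cite{Unwin}. Yuan \emph{et al.}~\cite{Yuan} studied up-scattering in a halo made of $\chi_1$. They found a narrow spectrum at $m_\chi\simeq350\,\GeV$ and $\delta\simeq330\,\keV$, gave the couplings needed for one event, and left the viability of the model open.

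The closest subsequent work is that of An \emph{et al.}~\cite{An}, who followed the cosmological evolution of both states. They obtained an excited fraction $f_2\simeq1/2$ for a pseudoscalar transition and $10^{-4}\lesssim f_2\lesssim1/2$ for a scalar one. They also computed the width for $\chi_2\to\chi_1\gamma\gamma$, with the photon coupling as a separate parameter. Comparing it with the INTEGRAL/SPI limit of Krnjaic \emph{et al.}~\cite{Krnjaic}, they concluded that the pseudoscalar case is safe at $\delta\simeq300\,\keV$ and that a small $f_2$ substantially weakens the limit in the scalar case. Photons from excited-state decay have also been used to test Higgs-portal~\cite{Roy} and dark-Higgs~\cite{Kim} interpretations of the event, in numerical studies of those models.

Here we show that, in the gluonic portal, the recoil count itself bounds the photon signal from below. The decay proceeds at virtualities far below $m_\pi^2$. There a gluon-coupled ALP of any mass has the photon coupling of the QCD axion~\cite{Grilli}, a contribution absent from the decay operator of Ref.~\cite{An}. Moreover, lowering $f_2$ at a fixed down-scattering rate requires a larger coupling, and the two changes cancel in the photon flux. The bound that follows, Eq.~\eqref{eq:floor}, contains no fitted dark-sector parameter other than $\delta$. It excludes parameter space left open by Refs.~\cite{Yuan,An}. All numbers below follow from closed formulas and the cited inputs; we perform no scan or simulation.

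Section~\ref{sec:model} derives the scattering and decay rates. Section~\ref{sec:result} establishes the bound and compares it with data. Section~\ref{sec:conclusion} discusses its scope.

\section{Two-state dark matter, scattering and decay}\label{sec:model}

\subsection{Gluonic portal and induced photon coupling}

Let $\chi_1$ and $\chi_2$ be spin-$1/2$ particles with masses $m_\chi$ and $m_\chi+\delta$. We assume $0<\delta<m_a$ and $\delta\ll m_\pi,m_\chi$, where $m_a$ is the ALP mass. The ALP couples to the Standard Model through
\begin{equation}
\mathcal L\supset\frac{\lambda_G}{8\pi}\,a\left(\alpha_s\,G^A_{\mu\nu}\widetilde G^{A\mu\nu}+r\,\alpha\,F_{\mu\nu}\widetilde F^{\mu\nu}\right).
\label{eq:portal}
\end{equation}
The model of Ref.~\cite{Yuan} has $r=0$, and $r=C_F/C_G$ in the notation of Ref.~\cite{An}.

In the nonrelativistic limit the transition vertex is $\kappa\,(\bm\sigma_\chi\!\cdot\bm q)^n$, up to a phase. The pseudoscalar interaction $-\lambda_\chi\partial_\mu a\,\bar\chi_2\gamma^\mu\gamma^5\chi_1+\mathrm{h.c.}$ of Ref.~\cite{Yuan} has $n=1$ and $\kappa=2\lambda_\chi$. A scalar transition with Yukawa coupling $y$ has $n=0$ and $\kappa=y$. Every rate below is proportional to the square of
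\begin{equation}
\Lambda\equiv\kappa\lambda_G .
\end{equation}

For an ALP of virtuality $s\ll m_\pi^2$, the effective photon interaction is $\frac14g(s)\,aF\widetilde F$, with~\cite{Grilli,Bauer}
\begin{equation}
g(s)=\frac{\alpha\lambda_G}{2\pi}\,C(s),\quad
C(s)=r-1.92-\zeta\frac{s}{m_\pi^2}.
\label{eq:C}
\end{equation}
The constant $1.92(4)$ is the chiral perturbation theory result at $s=0$. The last term is the slope of the $\pi^0$ pole, with $\zeta=(m_d-m_u)/(m_d+m_u)=0.37$. In the decay $s\le\delta^2$, so Eq.~\eqref{eq:C} applies even when $m_a$ is several GeV.

\subsection{Up- and down-scattering rates in LZ}

The ALP--nucleon vertex is $\frac12\lambda_Ga_N(Q)\,\bm\sigma_N\!\cdot\bm q$, where $Q=|\bm q|$ and $a_N$ is the $G\widetilde G$ form factor~\cite{Bishara,Yuan}. The nuclear transition operator is therefore
\begin{equation}
V=\frac{\Lambda\,(\bm\sigma_\chi\!\cdot\bm q)^n}{2(Q^2+m_a^2)}\sum_i a_i(Q)\,\bm\sigma_i\!\cdot\bm q\;e^{i\bm q\cdot\bm r_i}.
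\end{equation}
For $n=1$ this reproduces the $\mathcal O_6$ coefficient of Ref.~\cite{Yuan}, with $\Lambda=2\lambda_{\chi G}$ and $\lambda_{\chi G}\equiv\lambda_\chi\lambda_G$.

Let $S_T(Q)\ge0$ be the spin-averaged square of the ground-state matrix element of $\sum_ia_i\,\bm\sigma_i\!\cdot\hat{\bm q}\,e^{i\bm q\cdot\bm r_i}$ in the isotope $T={}^{129}\mathrm{Xe},{}^{131}\mathrm{Xe}$. The DM spin average gives a factor $Q^{2n}$, so
\begin{equation}
\frac{\dd\sigma_T}{\dd E_R}=\frac{m_T\Lambda^2\,Q^{2n+2}S_T(Q)}{8\pi v^2\,(Q^2+m_a^2)^2},\quad Q^2=2m_TE_R .
\end{equation}
The same $S_T$ appears for both values of $n$ and for both directions of the transition. The minimum speeds for up-scattering ($+$) and down-scattering ($-$) are
\begin{equation}
v_\pm=\left|\frac{Q}{2\mu}\pm\frac{\delta}{Q}\right|,\qquad v_+^2-v_-^2=\frac{2\delta}{\mu}\equiv u^2,
\label{eq:vpm}
\end{equation}
where $\mu$ is the DM--nucleus reduced mass.

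We count accepted recoils with true energy in $H=[150,269.9]\,\keV$. This interval starts three combined standard deviations below the candidate and ends at the upper edge of the search window. With local number densities $n_{1,2}=f_{1,2}\,\rho/m_\chi$, the expected counts are
\begin{equation}
N_H^{+,-}=n_{1,2}\Lambda^2\sum_T\int_H\!\dd E_R\,\frac{w_T\,Q^{2n}\,\eta(v_\pm)}{(Q^2+m_a^2)^2}.
\label{eq:count}
\end{equation}
Here $\eta$ is the mean inverse speed above the given threshold, and
\begin{equation}
w_T(E_R)=\frac{\mathcal E\,\epsilon(E_R)\,n_Tm_T\,Q^2S_T(Q)}{8\pi}\ge0
\end{equation}
collects the exposure $\mathcal E$, the efficiency $\epsilon$ and the number $n_T$ of targets per unit mass. The function $w_T$ does not depend on any dark-sector parameter. A model accounts for the candidate when $N_H=N_H^++N_H^-$ is of order one.

We use the halo of Ref.~\cite{Yuan}, with $v_0=238\,\kms$ and $v_{\rm esc}=544\,\kms$. For an Earth speed $v_E$,
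\begin{equation}
\eta(v)\propto\operatorname{erf}b-\operatorname{erf}c-\frac{2}{\sqrt\pi}(b-c)\,e^{-v_{\rm esc}^2/v_0^2},
\label{eq:eta}
\end{equation}
where $b=\min(v+v_E,v_{\rm esc})/v_0$ and $c=(v-v_E)/v_0$, and $\eta=0$ for $c>b$. Table~\ref{tab:eta} lists the values needed below for the mean speed $v_E=252\,\kms$. Averaging over the year changes them by a few percent. The largest laboratory speed during the year is $v_{\max}\simeq811\,\kms$. Up-scattering is therefore closed, for every DM mass, when $\delta>m_Tv_{\max}^2/2\simeq0.45\,\MeV$.

\begin{table}[t]
\caption{Halo integral from Eq.~\eqref{eq:eta}, with $v$ in $\kms$ and $\eta(0)=(289\,\kms)^{-1}$.}
\label{tab:eta}
\begin{tabular}{cc@{\qquad}cc}
\hline\hline
$v$ & $\eta(v)/\eta(0)$ & $v$ & $\eta(v)/\eta(0)$\\
\hline
326 & 0.376 & 620 & $1.34\times10^{-2}$\\
347 & 0.326 & 665 & $5.6\times10^{-3}$\\
375 & 0.26 & 700 & $2.4\times10^{-3}$\\
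537 & 0.048 & 708 & $1.9\times10^{-3}$\\
608 & 0.0165 & 719 & $1.4\times10^{-3}$\\
\hline\hline
\end{tabular}
\end{table}

\subsection{Two-photon decay of the excited state}

The recoil energy of $\chi_1$ is negligible, so the photon energies obey $\omega_1+\omega_2=\delta$. The squared $a^*\to\gamma\gamma$ amplitude, summed over polarizations, is $g^2s^2/2$. Including the factor for identical photons,
\begin{multline}
\dd\Gamma=\frac12\prod_{i=1,2}\frac{\dd^3k_i}{(2\pi)^32\omega_i}\;2\pi\,\delta_{\rm D}(\delta-\omega_1-\omega_2)\\
\times\frac{\kappa^2|\bm k_1+\bm k_2|^{2n}\,g^2s^2}{2(m_a^2-s)^2}.
\label{eq:dGamma}
\end{multline}
Here $s=2\omega_1\omega_2(1-\cos\theta)$ and $|\bm k_1+\bm k_2|^2=\delta^2-s$. At fixed $s$, the energy $\omega_1$ ranges over an interval of length $\sqrt{\delta^2-s}$. Hence
\begin{equation}
\Gamma=\frac{\alpha^2\Lambda^2}{512\pi^5}\int_0^{\delta^2}\!\dd s\,\frac{s^2(\delta^2-s)^{n+1/2}\,C(s)^2}{(m_a^2-s)^2}.
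\end{equation}
We now use $(m_a^2-s)^2\le m_a^4$ and the beta functions $B(3,\frac32)=16/105$ and $B(3,\frac52)=16/315$. This gives
\begin{equation}
\Gamma\ge\frac{\alpha^2\,\overline C^{\,2}\Lambda^2\,\delta^{2n+7}}{A_n\pi^5m_a^4},\quad A_0=3360,\quad A_1=10080,
\label{eq:width}
\end{equation}
with equality for $\delta\ll m_a$. The quantity $\overline C^{\,2}$ is the mean of $C(s)^2$ when $s/\delta^2$ follows the beta distribution with parameters $(3,n+\frac32)$. For $C\to r$, and $\kappa=y/2m_\chi$ when $n=1$, Eq.~\eqref{eq:width} agrees with the lifetimes given in Ref.~\cite{An}.

Unless $r$ is very close to $1.92$, we have $\overline C=|r-1.92|$. No choice of $r$ makes $\overline C$ vanish, because a mean square is at least the variance:
\begin{equation}
\overline C^{\,2}\ge\frac{\zeta^2\delta^4}{m_\pi^4}\,\mathcal V_n,\quad \mathcal V_0=\frac4{99},\quad\mathcal V_1=\frac{60}{1573}.
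\label{eq:variance}
\end{equation}
Here $\mathcal V_n$ is the variance of that beta distribution.

For constant $C$ and $\delta\ll m_a$, integrating Eq.~\eqref{eq:dGamma} over the angle gives the photon spectrum. With $x=\omega/\delta$ and $t=x(1-x)$,
\begin{equation}
\frac{\dd N_\gamma}{\dd x}=
\begin{cases}280\,t^3,&n=0,\\ 840\,t^3(1-3t),&n=1.\end{cases}
\label{eq:spectrum}
\end{equation}
Whatever the form of $C(s)$, each decay puts exactly one photon in the band $[\delta/2,\delta]$.

\section{Emissivity bound and gamma-ray data}\label{sec:result}

\subsection{Rate normalization}

The nuclear and detector weight $w_T$ can be eliminated with one published normalization. We use benchmark (d) of Ref.~\cite{Yuan}, which was computed with the full one-body xenon responses and the LZ efficiency. It states that, for $n=1$, $\delta=0$ and $\rho=\rho_0=0.3\,\GeV\,\mathrm{cm}^{-3}$, one event is expected in $5.4$--$269.9\,\keV$ at
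\begin{equation}
\begin{gathered}
m_\chi=m_*=5\,\mathrm{TeV},\qquad m_a=M=0.3\,\GeV,\\
\Lambda=\Lambda_*=2\times1.42\times10^{-5}\,\GeV^{-2}.
\end{gathered}
\end{equation}
For this point, $v_\pm=Q/2\mu\le326\,\kms$ throughout the window. The integrand of Eq.~\eqref{eq:count} is nonnegative and $\eta$ is nonincreasing, so
\begin{equation}
Z\equiv\sum_T\int_H\!\dd E_R\,\frac{w_TQ^2}{(Q^2+M^2)^2}\le Z_*\equiv\frac{m_*}{\rho_0\Lambda_*^2\,\eta(326)} ,
\label{eq:Z}
\end{equation}
where arguments of $\eta$ are in $\kms$. The same inequality holds with $H$ replaced by the whole window. This step involves only the bulk of the velocity distribution.

Two other benchmarks of Ref.~\cite{Yuan}, both with $m_a=M$, check Eq.~\eqref{eq:Z}.

Benchmark (c) has $m_\chi=1.04\,\mathrm{TeV}$, $\delta=225\,\keV$ and $\lambda_{\chi G}=4.30\times10^{-5}\,\GeV^{-2}$. Its $v_+$ is below $620\,\kms$ on $H$, and the same argument gives $Z\le0.64\,Z_*$.

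Benchmark (b) has $m_\chi=1.25\,\mathrm{TeV}$, $\delta=320\,\keV$ and $\lambda_{\chi G}=2.30\times10^{-4}\,\GeV^{-2}$. It produces recoils only above $107\,\keV$ and has $v_+\ge719\,\kms$. Reversing the argument shows that the integral in Eq.~\eqref{eq:Z}, taken over $107$--$269.9\,\keV$, is at least $0.25\,Z_*$. The three normalizations are thus mutually consistent.

\subsection{Lower bound on the emissivity}

On $H$, the squared momentum transfer lies between $Q_1^2=0.0360\,\GeV^2$ and $0.0658\,\GeV^2$. Define
\begin{equation}
B_n=\max_H\,Q^{2n-2}(Q^2+M^2)^2 .
\end{equation}
For $n=1$ the maximum is at the upper end, $B_1=0.0243\,\GeV^4$. For $n=0$ the function decreases for $Q<M$, so the maximum is at the lower end, $B_0=0.441\,\GeV^2$.

In Eq.~\eqref{eq:count} we use $\eta(v_-)\le\eta(0)$ and $Q^2\ge Q_1^2$, and then Eq.~\eqref{eq:Z}. For arbitrary $m_\chi$, $\delta$ and $m_a$ this gives
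\begin{equation}
N_H^-\le\frac{n_2\Lambda^2\,\eta(0)B_nZ}{(m_a^2+Q_1^2)^2}\le\frac{n_2\Lambda^2}{\rho_0}\,\frac{K_n}{(m_a^2+Q_1^2)^2},
\label{eq:Nbound}
\end{equation}
where $K_n=(m_*/\Lambda_*^2)\,B_n\,\eta(0)/\eta(326)$. Rounding upward,
\begin{equation}
K_0=7.4\times10^{12}\,\GeV^7,\qquad K_1=4.1\times10^{11}\,\GeV^9 .
\end{equation}

Let $j=n_2\Gamma$ be the local number of two-photon decays per unit volume and time. Equations~\eqref{eq:width} and \eqref{eq:Nbound} contain the same product $n_2\Lambda^2$. Eliminating it gives our main result,
\begin{equation}
\boxed{\;j\ge N_H^-\left(1+\frac{Q_1^2}{m_a^2}\right)^{2}j_n,\quad
j_n=\frac{\rho_0\,\alpha^2\overline C^{\,2}\delta^{2n+7}}{A_n\pi^5K_n}.\;}
\label{eq:floor}
\end{equation}
Numerically, in units of $\mathrm{cm^{-3}\,s^{-1}}$,
\begin{align}
j_0&=2.5\times10^{-24}\left(\frac{\overline C}{1.92}\right)^2\left(\frac{\delta}{300\,\keV}\right)^7,\label{eq:j0}\\
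j_1&=7.0\times10^{-26}\left(\frac{\overline C}{1.92}\right)^2\left(\frac{\delta}{1\,\MeV}\right)^9.\label{eq:j1}
\end{align}

The couplings, the DM mass, $f_2$ and the true local density have all dropped out; $\rho_0$ enters only as a label of the calibration point. The factor containing $m_a$ exceeds one, so omitting it gives a bound valid for all mediator masses. No cosmological history is assumed, since $n_2$ is the present density. Additional decay channels do not affect the bound, since $\Gamma$ is a partial width.

The argument extends to up-scattering. Equation~\eqref{eq:vpm} gives $v_+\ge u$, so $N_H^+$ obeys Eq.~\eqref{eq:Nbound} with $n_2$ replaced by $h\,n_1$. Here $h=\eta(u)/\eta(0)$, evaluated for $^{131}$Xe. Adding the two inequalities,
\begin{equation}
j\ge N_H\,\frac{f_2}{f_2+hf_1}\left(1+\frac{Q_1^2}{m_a^2}\right)^{2}j_n .
\label{eq:mixed}
\end{equation}
Reducing $f_2$ therefore lowers the floor appreciably only once $f_2\lesssim h$.

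The same inequalities hold for Dirac and Majorana states. If both vertices are present, they do not interfere after the spin sum. Since $j_0>j_1$, the bound with $j_1$ then holds for any mixture.

\subsection{Constraints with LZ230616}

\emph{Ceiling on the splitting.}
We take $f_2$ to be constant along the line of sight. The photon intensity in $[\delta/2,\delta]$ is then $I=jL/4\pi$, where $L=\int\dd\ell\,\rho/\rho_\odot$. The column is smallest toward the Galactic anticenter. There $L=8.2\,\mathrm{kpc}$ for $\rho\propto R^{-2}$, and $L=8.6\,\mathrm{kpc}$ for an NFW profile with a $20\,\mathrm{kpc}$ scale radius. We adopt $L=8\,\mathrm{kpc}$ in every direction and omit extragalactic decays.

Above $60\,\keV$, the measured isotropic background is described by~\cite{Gruber}
\begin{equation}
\omega\frac{\dd I}{\dd\omega}=0.0259\,e^{-5.5}+0.504\,e^{-1.58}+0.0288\,e^{-1.05},
\end{equation}
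in $\mathrm{cm^{-2}\,s^{-1}\,sr^{-1}}$, where in this formula $e$ denotes $\omega/60\,\keV$. Its integral over the band is
\begin{equation}
I_{\rm obs}=0.0046\,d^{-5.5}+0.212\,d^{-1.58}+0.0142\,d^{-1.05},
\label{eq:Iobs}
\end{equation}
with $d=\delta/120\,\keV$. We require only $I\le I_{\rm obs}$ and subtract no astrophysical source.

Take $r=0$ and $N_H^-=1$. For $n=1$ and $\delta=1.5\,\MeV$, the floor is $I=5.3\times10^{-3}$, while $I_{\rm obs}=4.9\times10^{-3}$ in the same units. For $n=0$ and $\delta=0.40\,\MeV$, the two values are $0.037$ and $0.036$. The floor rises with $\delta$ and the background falls, so all larger splittings are excluded. Table~\ref{tab:ceiling} gives the other cases, with Eq.~\eqref{eq:variance} used in the last row.

\begin{table}[t]
\caption{Upper limits on $\delta$ in MeV from Eqs.~\eqref{eq:floor} and \eqref{eq:Iobs}, valid for all $m_\chi$, $m_a>\delta$, $f_2$ and couplings. The first number is for $N_H^-=1$. The number in parentheses is for $N_H^-=0.1$, approximately the 90\% lower limit for one observed event.}
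\label{tab:ceiling}
\begin{tabular}{lcc}
\hline\hline
Photon coupling & Pseudoscalar & Scalar\\
\hline
$r=0$ (gluons only) & 1.5 (1.9) & 0.40 (0.53)\\
$r=1$ & 1.8 (2.2) & 0.48 (0.63)\\
any $r$ & 8.2 (9.7) & 4.4 (5.3)\\
\hline\hline
\end{tabular}
\end{table}

Above $0.45\,\MeV$ every event is a down-scattering event. For the purely gluonic portal, one expected event of either kind therefore requires
\begin{equation}
\delta<1.5\,\MeV\ \ (n=1),\qquad\delta<0.45\,\MeV\ \ (n=0).
\label{eq:ceiling}
\end{equation}

\emph{Scalar transition at $300\,\keV$.}
A spectral fit is more sensitive than this counting argument. For the $n=0$ spectrum at $\delta\simeq300\,\keV$, the SPI analysis of Ref.~\cite{Krnjaic}, as quoted in Ref.~\cite{An}, gives approximately
\begin{equation}
m_\chi/\Gamma\gtrsim1.2\times10^{24}\,(2f_2)\ \mathrm{s\,GeV}.
\end{equation}
This is equivalent to $j\lesssim1.7\times10^{-25}\,\xi\ \mathrm{cm^{-3}\,s^{-1}}$, where $\xi\sim1$ is the local density adopted in that analysis in units of $0.4\,\GeV\,\mathrm{cm}^{-3}$. Equations~\eqref{eq:floor} and \eqref{eq:j0} then imply
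\begin{equation}
N_H^-\lesssim0.07\,\xi\left(\frac{1.92}{\overline C}\right)^2\left(1+\frac{Q_1^2}{m_a^2}\right)^{-2}.
\label{eq:SPI}
\end{equation}

For $r=0$ and $\xi=1$, the probability that down-scattering produces any event in $H$ is at most about 7\%, whatever the value of $f_2$. The limit is at least twice as strong for $m_a=0.3\,\GeV$, and at least twenty times as strong for $m_a=0.1\,\GeV$. For $r=1$, the value considered in Ref.~\cite{An}, it is $N_H^-\lesssim0.3$ for heavy mediators and falls below $0.1$ for $m_a\lesssim0.2\,\GeV$.

If up-scattering supplies the event, Eq.~\eqref{eq:mixed} with $N_H=1$, $r=0$ and $\xi=1$ gives $f_2\lesssim0.075\,h$. At this splitting $u\ge665\,\kms$ for every DM mass, and $u\ge708\,\kms$ for $m_\chi=900\,\GeV$. Hence
\begin{equation}
f_2\lesssim
\begin{cases}4\times10^{-4},&\text{any }m_\chi,\\ 1.5\times10^{-4},&m_\chi=900\,\GeV.\end{cases}
\end{equation}
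These values lie at the very bottom of the range $10^{-4}\lesssim f_2\lesssim1/2$ reported in Ref.~\cite{An}.

\emph{Pseudoscalar benchmarks.}
For $r=0$, Eq.~\eqref{eq:width} gives $\chi_2$ lifetimes of $1\times10^{22}\,$s at benchmark (b) and $8\times10^{24}\,$s at benchmark (c). The excited state survives at both points. By Eq.~\eqref{eq:count}, its count in the search window is at least $f_2\min[\eta(v_-)/\eta(v_+)]$, where the minimum runs over energies open to up-scattering.

At (b), Eq.~\eqref{eq:vpm} gives $v_+\ge719\,\kms$ and $v_-\le375\,\kms$, so the ratio exceeds $180$. At (c) we split the range at $v_+=700\,\kms$. The ratio is at least $\eta(347)/\eta(608)$ below this speed and $\eta(537)/\eta(700)$ above it, and both exceed $19$. With $f_2=1/2$~\cite{An}, these benchmarks predict at least $90$ and $9$ events, where one was intended.

The best-fit point (a) of Ref.~\cite{Yuan} has the tabulated coupling $\lambda_{\chi G}=0.21\,\GeV^{-2}$. Here the lifetime is only $10^{16}\,$s, so $\chi_2$ would have decayed. However, requiring the Yukawa coupling $4m_\chi\lambda_\chi$ to be below $4\pi$ gives $1/\lambda_G<43\,\MeV$. This is below both $f_\pi$ and the momentum transfer, so the point lies outside the range of validity of Eq.~\eqref{eq:portal}.

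The normalization at those masses can be corrected without new nuclear input. Take $m_\chi=350\,\GeV$, $\delta=330\,\keV$, $m_a=M$ and $f_2=1/2$, for which up-scattering is negligible. Benchmark (d) bounds the count from above, as in Eq.~\eqref{eq:Z}. Benchmark (b) bounds it from below, since $v_-<375\,\kms$ on $107$--$269.9\,\keV$. The count $N$ in the search window satisfies
\begin{equation}
330\left(\frac{\lambda_{\chi G}}{2.30\times10^{-4}}\right)^2\le N\le20\left(\frac{\lambda_{\chi G}}{1.42\times10^{-5}}\right)^2,
\end{equation}
with $\lambda_{\chi G}$ in $\GeV^{-2}$. One event therefore requires
\begin{equation}
3\times10^{-6}\lesssim\lambda_{\chi G}\,\GeV^2\lesssim1.3\times10^{-5},
\end{equation}
more than four orders of magnitude below the up-scattering value.

\emph{Width of the recoil peak.}
Down-scattering could still give a narrow line if $\delta$ were large and the DM light~\cite{Dent}. The ceiling limits this possibility. We have $E_R=|\bm p-\bm p'|^2/2m_T$, with $p=\mu v$ and $p'^2=p^2+2\mu\delta$. For isotropic scattering, the variance of $E_R$ at fixed $v$ is $p^2p'^2/3m_T^2\ge2\mu^3\delta v^2/3m_T^2$.

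Place the peak at $E_*=\mu\delta/m_T=248\,\keV$ and use the root-mean-square laboratory speed $v_{\rm rms}=380\,\kms$. The kinematic width is then
\begin{equation}
\sigma_E\ge\sqrt{\frac{2m_TE_*^3}{3}}\;\frac{v_{\rm rms}}{\delta}=44\,\keV\left(\frac{1\,\MeV}{\delta}\right).
\end{equation}
For the model of Ref.~\cite{Yuan}, Eq.~\eqref{eq:ceiling} gives $\sigma_E\gtrsim30\,\keV$ and $m_\chi\gtrsim24\,\GeV$. This width refers to the spectrum before it is weighted by the matrix element and the efficiency.

\section{Discussion and Conclusions}\label{sec:conclusion}

In the gluonic ALP portal, a down-scattering event in xenon implies a minimum rate of two-photon decays in the halo. Equation~\eqref{eq:floor} expresses this minimum in terms of the splitting and a QCD constant. It bounds $\delta$ from above for all couplings and abundances. It also shows that a small excited fraction does not protect a scalar transition from gamma-ray limits while down-scattering supplies the signal.

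The main uncertainty is the normalization $K_n$, which we took from Ref.~\cite{Yuan}. Its size can be checked directly. The first step of Eq.~\eqref{eq:Nbound} also holds with $\rho_0\eta(0)\sum_T\int_Hw_TQ^{2n}\dd E_R$ in place of $K_n$. For $n=1$ this integral equals $1.1\times10^{15}\langle\epsilon S_T\rangle\,\GeV^9$, so our $K_1$ corresponds to $\langle\epsilon S_T\rangle\simeq3.7\times10^{-4}$. Without nuclear form-factor suppression one would have $S_T=\frac{4(J+1)}{3J}\langle S_n\rangle^2a_n^2$. For $\langle S_n\rangle=0.329$ and $-0.272$~\cite{Menendez}, and $|a_n|\simeq0.15$, its isotope average is $7\times10^{-3}$.

Even this twentyfold larger response would raise the first row of Table~\ref{tab:ceiling} only to $2.0$ and $0.57\,\MeV$. The ceilings scale roughly as $(K_n/L)^{1/(2n+8.5)}$ at fixed $\overline C$. They are therefore insensitive to two-body currents, the efficiency and the halo profile. Equation~\eqref{eq:SPI} is linear in $K_0$ and does rely on the published normalization. It also relies on an SPI limit that we have quoted at one splitting and have not refitted. For that reason we draw no conclusion about individual benchmarks of Ref.~\cite{An} at other splittings.

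The bounds assume a single mediator and concern recoils with true energy in $H$. The last row of Table~\ref{tab:ceiling} further assumes that the ALP has no coupling to electrons, which would add its own $s$ dependence to $C(s)$. The $\eta$ and $\eta'$ poles correct the slope in Eq.~\eqref{eq:C} at relative order $m_\pi^2/\zeta m_\eta^2\simeq0.16$, which moves that row by a few percent.

We have not excluded the portal as a whole. A pseudoscalar transition with $\delta\lesssim1\,\MeV$ and $m_a\gtrsim0.3\,\GeV$ is not in conflict with the floor. Toward the upper end of this range it predicts a continuum with the spectrum of Eq.~\eqref{eq:spectrum}, an endpoint at $\delta$, and the sky distribution of decaying DM. The endpoint is tied to the recoil peak by $E_*=\mu\delta/m_T$. If further xenon events confirm a down-scattering signal in this range, Eq.~\eqref{eq:floor} gives SPI and COSI a definite minimum flux to test.

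\end{document}
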